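\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\begin{center}
{\Large {\bf Systems with a nearly maximal number of Poisson
structures are superintegrable}} \\[8mm]
Claude. Autonomous unpublished manuscript \\[8mm]
\end{center}

\noindent {\it We determine which dynamical systems in $2N\ge4$ dimensions
admit $N(2N-1)$ compatible Hamiltonian structures that are independent at
every point, the largest possible number. They are exactly the systems with
$2N-1$ independent first integrals and a closed time form. Already
$(N-1)(2N-1)+3$ structures force this conclusion, while one structure fewer
does not even force superintegrability. For $N\ge3$ the proof rests on a
simultaneous Darboux theorem with a sharp threshold and no genericity
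assumption. Repulsive rational and hyperbolic Calogero-type systems attain
the maximum globally, with a single pencil that contains the canonical
bracket and $2N-1$ degenerate brackets of Gonera--Nutku type.}

\section{Introduction}

Since the work of Magri \cite{magri}, the existence of two compatible
Hamiltonian descriptions has served as a sign of Liouville integrability.
It is natural to ask what plays this role for superintegrability, by which
we always mean the existence of $2N-1$ independent first integrals in $2N$
dimensions. Gonera and Nutku \cite{gn} showed that such a system has $2N-1$
compatible Poisson structures, and Te\u{g}men and Ver\c{c}in \cite{tv} gave
a geometric proof. These structures all have rank two, and those found in
\cite{gn} for the Calogero--Moser system are incompatible with the canonical
bracket. Neither paper gives an upper bound or a converse.

In this paper we enlarge their pencil to dimension $N(2N-1)$ whenever this
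is possible, and we prove a converse with a sharp threshold. Our main result,
Theorem \ref{main}, says that a system with $(N-1)(2N-1)+3$ compatible
Hamiltonian structures is superintegrable and in fact has $N(2N-1)$ of them.
It also says exactly which superintegrable systems arise in this way. For the
Kepler problem, which is not one of them, we find the exact number near a
closed orbit.

We count structures that are linearly independent at each point. Independence
over the constants would give no finite maximum. Indeed the bi-Hamiltonian
structure of the rational Calogero--Moser system, due to Magri and Marsico
(see \cite{bfmop}), belongs to the infinite compatible families of Aniceto,
Avan and Jevicki \cite{aaj}. The same $N$ integrals commute in all those
brackets, so at most $N(3N-1)/2$ of them are independent at a point.
Alternative Hamiltonian descriptions which need not be compatible were studied
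by Bogoyavlenskij \cite{bog}, and are reviewed in \cite{im}.

The existence half of our theorem is elementary. It extends a referee's
observation recorded in \cite{gn}, that the first integrals and a time
variable make convenient coordinates. The substance is in the converse, where
these coordinates must be recovered from the brackets. Two compatible Poisson
tensors cannot in general be made constant simultaneously, and the obstructions
have been studied by Gelfand and Zakharevich, Izosimov and Turiel
\cite{gz,iz,tur}. Special large pencils were constructed in \cite{ow,np}, and
maximal pencils of hydrodynamic type in \cite{bkm}. Theorem \ref{flat} gives, in
each dimension $n\ge6$, the exact size at which every pencil becomes constant.
It fails in dimension four, so we treat $N=2$ by a different method in the
Appendix.

\section{Calogero-type models}
\label{sec-models}

For $N\ge2$ and real $g\ne0$, the rational Calogero--Moser Hamiltonian is
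\begin{equation}
H=\frac12\sum_{i}p_i^2+\sum_{i<j}\frac{g^2}{(q^i-q^j)^2},
\qquad q^1>\dots>q^N, \label{cm}
\end{equation}
with $\{q^i,p_j\}=\delta^i_j$. By a Calogero-type model we mean this system,
its repulsive hyperbolic version, or the Ruijsenaars--Schneider generalization
of either.

We use one known result, due to Ruijsenaars \cite{rui}. For each of these
models there is a canonical diffeomorphism of the whole phase space onto
\[
\{(\mu,\lambda)\in\R^N\times\R^N:\ \lambda_1>\dots>\lambda_N\},
\qquad \{\mu^i,\lambda_j\}=\delta^i_j,
\]
under which $H=\sum_i h(\lambda_i)$. In suitable units
$h(\lambda)=\lambda^2/2$ in the non-relativistic cases and
$h(\lambda)=\cosh\lambda$ in the relativistic ones. The way such a map leads to
superintegrability is explained in \cite{afg}. We need a particular choice of
integrals. Put
\[
u_1=H,\qquad u_k=\frac{\lambda_k}{\lambda_1-\lambda_2}\quad(k=2,\dots,N).
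\]
The functions $u_2,\dots,u_N$ are coordinates on the set of rays in the
chamber. Along each ray $H$ has positive derivative, because
$\sum_i\lambda_ih'(\lambda_i)>0$. Thus $\lambda\mapsto u$ is a diffeomorphism
onto its image, and
\begin{equation}
u_k,\qquad v^k=\sum_i\mu^i\,\frac{\partial\lambda_i}{\partial u_k}
\qquad(k=1,\dots,N) \label{uv}
\end{equation}
are global canonical coordinates. Since $H=u_1$, we have $\dot v^1=1$, and the
other $2N-1$ coordinates are first integrals.

\section{Poisson structures}

All objects are smooth, and $M$ is a connected manifold of dimension $n$. A
{\it pencil} is a real vector space of Poisson tensors, of any dimension. We
call a Poisson tensor {\it symplectic} if it is nondegenerate at every point.

We say that a vector field $X$ on $M$ {\it admits $m$ Hamiltonian structures}
if there is a pencil with the following two properties. It is spanned by $m$
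symplectic tensors that are linearly independent at every point, and $X$ has a
Hamiltonian function, defined on all of $M$, with respect to each symplectic
member. For $n=2N$ we necessarily have $m\le N(2N-1)$. A {\it time form} is a
closed one-form $\theta$ with $\theta(X)=1$.

\begin{theorem} \label{main}
Let $X$ be a vector field without zeros on a connected manifold of dimension
$2N\ge4$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ admits $(N-1)(2N-1)+3$ Hamiltonian structures.
\item[(b)] $X$ admits $N(2N-1)$ Hamiltonian structures.
\item[(c)] $X$ has a time form and $2N-1$ first integrals whose differentials
are independent everywhere.
\end{enumerate}
For every $N\ge2$ there is a system that admits $(N-1)(2N-1)+2$ Hamiltonian
structures and is not superintegrable.
\end{theorem}

Clearly (b) implies (a). Suppose that (c) holds, with integrals
$H_1,\dots,H_{n-1}$. Then $dH_1,\dots,dH_{n-1},\theta$ is a closed coframe. Its
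dual frame $e_1,\dots,e_n$ consists of commuting vector fields, and $e_n=X$.
Hence the tensors
\begin{equation}
J_c=\sum_{A<B}c^{AB}\,e_A\wedge e_B, \label{pencil}
\end{equation}
with $c$ a constant skew matrix, form a pencil. The invertible $c$ span all skew
matrices. For such $c$ we have $(c^{-1})_{nn}=0$, so $X$ is generated by the
Hamiltonian
\begin{equation}
H_c=\sum_{\alpha=1}^{n-1}(c^{-1})_{\alpha n}\,H_\alpha . \label{ham}
\end{equation}
This proves (b).

The member $X\wedge e_\alpha$ of (\ref{pencil}) generates the motion from
$H_\alpha$ and has the other integrals as Casimirs. These properties determine
it, so it is the tensor that \cite{gn} attaches to $H_\alpha$. For a
Calogero-type model, take the integrals in (\ref{uv}) and $\theta=dv^1$. The
canonical tensor is then a member too. Therefore {\it every Calogero-type model
admits $N(2N-1)$ Hamiltonian structures on its whole phase space, and their
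pencil contains both the canonical bracket and the $2N-1$ Gonera--Nutku brackets
of the integrals (\ref{uv}).}

It remains to prove that (a) implies (c), and that the threshold is sharp.

\subsection{Simultaneous Darboux coordinates}

\begin{theorem} \label{flat}
Let $n\ge6$. If the values of a pencil at a point span a space of dimension at
least $\frac12(n-1)(n-2)+3$, then near that point there are coordinates in which
all members of the pencil are constant. The bound cannot be lowered for any
$n\ge6$, and the statement is false for $n=4$ and $n=5$.
\end{theorem}

The hypothesis says that the values have codimension at most $n-4$ among all
bivectors. For $n=2N$ the bound is the number in (a).

We begin with linear algebra. Let $V$ be a real or complex vector space with
basis $e_1,\dots,e_n$ and dual basis $e^1,\dots,e^n$. An endomorphism $E$ acts
on $\Lambda^2V$ by $E\cdot(v\wedge w)=Ev\wedge w+v\wedge Ew$. For a bivector $C$
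we write $C(e^l)=\sum_jC^{lj}e_j$. In this notation the Jacobi identity reads
\begin{equation}
\sum_l J(dx^l)\wedge\partial_lJ=0. \label{jacobi}
\end{equation}

\begin{lemma} \label{ann}
If $E\ne0$, the bivectors $C$ with $E\cdot C=0$ form a subspace of codimension
at least $n-2$.
\end{lemma}

\noindent{\it Proof.} If $E$ is scalar, this subspace is zero. Otherwise choose
$v$ with $Ev$ independent of $v$. Modulo $v$ we have
$E\cdot(v\wedge w)\equiv Ev\wedge w$, and as $w$ varies these bivectors span a
space of dimension $n-2$. $\Box$

\begin{lemma} \label{key}
Let $n\ge6$ and let $S\subset\Lambda^2V$ have codimension $n-4$. Suppose that
the linear maps $Q_1,\dots,Q_n:S\to\Lambda^2V$ satisfy
\begin{equation}
\sum_lC(e^l)\wedge Q_l(C)=0\qquad\mbox{for all }C\in S. \label{lin}
\end{equation}
Then there are unique numbers $\gamma^j_{la}=\gamma^j_{al}$ such that
$Q_l(C)=\gamma_l\cdot C$, where $\gamma_le_a=\sum_j\gamma^j_{la}e_j$.
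\end{lemma}

We prove this lemma in section \ref{sec-linear}, and deduce from it here the
positive part of Theorem \ref{flat}. The counterexamples are in section
\ref{sec-prop}.

Choose a subpencil $\cJ'$ of dimension $\frac12(n-1)(n-2)+3$ on which evaluation
is injective at the given point, and hence at all nearby points $x$. Let $S_x$
be its space of values at $x$. By (\ref{jacobi}) the maps
$Q_l(J(x))=\partial_lJ(x)$ satisfy (\ref{lin}). So
$\partial_lJ=\gamma_l\cdot J$ for all $J\in\cJ'$. Here $\gamma$ is smooth, being
the unique solution of a linear system with smooth coefficients.

The connection $\nabla$ with Christoffel symbols $-\gamma^j_{la}$ has no torsion
and makes all of $\cJ'$ parallel. Its curvature endomorphisms annihilate $S_x$,
so they vanish by Lemma \ref{ann}. In affine coordinates for $\nabla$, the pencil
$\cJ'$ is therefore a space $S$ of constant tensors.

Let $J$ be any member of the full pencil. Its compatibility with $C\in S$ says
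that $\sum_lC(dx^l)\wedge\partial_lJ=0$. Fix $x$ and a linear form $\ell\ne0$ on
$S$. Then $Q_l(C)=\ell(C)\,\partial_lJ(x)$ solves (\ref{lin}), so it equals
$\gamma'_l\cdot C$ for some $\gamma'$. Each $\gamma'_l$ annihilates $\ker\ell$,
which has codimension $n-3$ in $\Lambda^2V$. Lemma \ref{ann} gives $\gamma'=0$,
and so $J$ is constant as well.

\subsection{The linear problem}
\label{sec-linear}

We now prove Lemma \ref{key}. Call the maps $Q_l(C)=\gamma_l\cdot C$ with
symmetric $\gamma$ {\it trivial}. They solve (\ref{lin}), since they are the
first derivatives of constant tensors after a quadratic change of coordinates.
By Lemma \ref{ann} they determine $\gamma$, so they form a space of dimension
$n^2(n+1)/2$ for every $S$. We must show that the space of all solutions is no
larger, and we may do this over $\mathbb{C}$.

\medskip\noindent{\it Reduction to a graph.}
The subspaces $S$ with a larger solution space form a Zariski closed,
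$GL(V)$-invariant subset of the Grassmannian. Borel's theorem states that a
connected solvable algebraic group acting on a nonempty projective variety has a
fixed point \cite{borel}; see \cite{dkk} for a similar application to spaces of
matrices. It is therefore enough to treat subspaces $S$ that are stable under
the lower triangular matrices.

Such an $S$ is stable under diagonal matrices, so it is spanned by the
$e_a\wedge e_b$, where $ab$ runs over the edges of a graph on $\{1,\dots,n\}$.
Exactly $n-4\ge2$ edges are missing. By triangular invariance, lowering an index
of a missing edge gives a missing edge. In particular $12$ and $13$ are missing.
Write $\cN(a)$ for the set of neighbours of $a$. We use three facts.

\begin{enumerate}
\item[(F1)] Every vertex has at least three neighbours, and at most one vertex
has exactly three. Indeed two such vertices would require at least
$2(n-4)-1>n-4$ missing edges.

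\item[(F2)] Suppose that a graph on $r\ge3$ vertices lacks at most $r-3$ edges,
and that $z_a+z_b=0$ on every edge $ab$. Then $z=0$. Indeed the complementary
graph has at least three components, so every vertex lies in a triangle.

\item[(F3)] Let $U,U'$ be sets of size at least two, not both of size two. If
$x_m=y_p$ whenever $m\in U$, $p\in U'$ and $m\ne p$, then all $x_m$ and $y_p$
are equal. Indeed if $|U|\ge3$, any two of the $y_p$ equal a common $x_m$, and
every $x_m$ equals some $y_p$.
\end{enumerate}

For an edge $ab$ put $Q(l;ab)=Q_l(e_a\wedge e_b)$. Polarizing (\ref{lin}) gives,
for any two edges $ab$ and $cd$,
\begin{equation}
e_b\wedge Q(a;cd)-e_a\wedge Q(b;cd)+e_d\wedge Q(c;ab)-e_c\wedge Q(d;ab)=0.
\label{pol}
\end{equation}
We write $[ab,cd\,|\,ijk]$ for the $e_i\wedge e_j\wedge e_k$ component of this
equation.

The diagonal matrices act on the space of solutions, and the component
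$Q(l;ab)^{jk}$ has weight
$\epsilon_j+\epsilon_k-\epsilon_l-\epsilon_a-\epsilon_b$. We may thus assume
that $Q$ has a single weight. There are four types of weight. In each heading
below, the indices that carry a plus sign differ from those that carry a minus
sign.

\medskip\noindent{\it Weight
$\epsilon_j+\epsilon_k-\epsilon_l-\epsilon_a-\epsilon_b$.}
We show that every $q(l;ab)=Q(l;ab)^{jk}$ vanishes. If $l\in\{a,b\}$, say $l=a$,
this is $[ab,ab\,|\,bjk]$. Otherwise $Z=\{l,a,b,j,k\}$ has five elements, and we
have two rules, valid for any ordering of $l,a,b$ in which $ab$ is an edge.
\begin{enumerate}
\item[(i)] If $l$ has a neighbour $m\notin Z$, then $[lm,ab\,|\,mjk]$ gives
$q(l;ab)=0$.
\item[(ii)] If $la$ is an edge, then $[la,ab\,|\,ajk]$ gives $q(l;ab)=q(b;la)$.
\end{enumerate}
Suppose that $q(l;ab)\ne0$. By (i) all neighbours of $l$ lie in $Z$. By (F1) one
of them is $a$ or $b$, say $a$. By (ii) and (i) all neighbours of $b$ lie in $Z$
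too. This accounts for $2(n-5)\ge n-4$ missing edges, so no other edge is
missing. Hence $lb$ is an edge and $a$ has a neighbour outside $Z$. The two rules
now give $q(l;ba)=q(a;lb)=0$, a contradiction.

\medskip\noindent{\it Weight $\epsilon_j-2\epsilon_a$.}
The components are $x_m=Q(a;am)^{jm}$ with $m\in\cN(a)\setminus\{j\}$. Equation
$[ap,am\,|\,jmp]$ gives $x_m=x_p$. So $Q$ is trivial, with $\gamma^j_{aa}$ equal
to the common value.

\medskip\noindent{\it Weight $\epsilon_j-\epsilon_l-\epsilon_a$, with $l\ne a$.}
Let $R$ be the complement of $\{j,l,a\}$. The components are
\[
x_m=Q(l;am)^{jm}\quad(m\in\cN(a)\setminus\{j\}),\qquad
y_p=Q(a;lp)^{jp}\quad(p\in\cN(l)\setminus\{j\}),
\]
together with $z_m=Q(m;la)^{jm}$ for $m\in R$ if $la$ is an edge. The trivial
solutions are those with all $x_m=y_p=\gamma^j_{la}$ and $z=0$. For distinct
$m\in\cN(a)\cap R$ and $p\in\cN(l)\cap R$, equation $[lp,am\,|\,jmp]$ gives
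\begin{equation}
x_m=y_p. \label{xy}
\end{equation}
If $la$ is missing, (F1) and (F3) finish the proof.

If $la$ is an edge, $[la,la\,|\,jla]$ gives $x_l=y_a$. After subtracting a
trivial solution we may assume that both vanish. For $m,p\in R$ we then have
\[
\begin{array}{lll}
x_m=z_m & \mbox{if }m\in\cN(a), & \mbox{by }[la,am\,|\,jma],\\
y_p=-z_p & \mbox{if }p\in\cN(l), & \mbox{by }[al,lp\,|\,jpl],\\
z_m+z_p=0\quad & \mbox{if }mp\mbox{ is an edge},\quad &
\mbox{by }[mp,la\,|\,jmp].
\end{array}
\]
If at least two missing edges meet $\{l,a\}$, then at most $n-6=|R|-3$ lie
inside $R$, and (F2) gives $z=0$. Otherwise any two elements of $R$ can be named
$m,p$ so that $am$ and $lp$ are edges. Then (\ref{xy}) gives $z_m+z_p=0$ for all
pairs in $R$, and again $z=0$. In both cases $x=y=0$ follows.

\medskip\noindent{\it Weight $-\epsilon_l$.}
The components are $w_{ab}=Q(l;ab)^{ab}$ for all edges $ab$, and
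$v_{ap}=Q(a;lp)^{ap}$ for $p\in\cN(l)$ and $a\notin\{l,p\}$. The trivial
solutions are
\begin{equation}
w_{ab}=t_a+t_b,\qquad v_{ap}=t_a, \label{triv}
\end{equation}
where the numbers $t_a=\gamma^a_{la}$ (no sum) are arbitrary. For distinct
indices, $[lp,ab\,|\,abp]$ and $[lp,lb\,|\,lbp]$ read
\begin{eqnarray}
w_{ab}&=&v_{ap}+v_{bp}, \label{wv}\\
w_{lb}-v_{bp}&=&w_{lp}-v_{pb}. \label{ww}
\end{eqnarray}

There is an $s\in\cN(l)$ such that at least two missing edges meet $\{l,s\}$. If
two missing edges meet $l$, any neighbour will do. If only $lm$ does, take an
endpoint $s\ne m$ of another missing edge. If none does, take $s=1$.

For $p\in\cN(l)\setminus\{s\}$, the graph on the complement of $\{l,s,p\}$ has
$n-3$ vertices and lacks at most $n-6$ edges. By (\ref{wv}) we can apply (F2) to
the differences $v_{ap}-v_{as}$. Thus, for $a\notin\{l,s\}$, all $v_{ap}$ equal
one number $t_a$.

Next, (\ref{wv}) gives $v_{sp}=w_{sb}-t_b$ for distinct
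$p\in\cN(l)\setminus\{s\}$ and $b\in\cN(s)\setminus\{l\}$. By (F1) and (F3) all
$v_{sp}$ equal one number $t_s$. As $l$ has at least three neighbours,
(\ref{wv}) now gives $w_{ab}=t_a+t_b$ on every edge that avoids $l$. Finally
(\ref{ww}) shows that $w_{lb}-t_b$ does not depend on $b$, and we call it $t_l$.
This is (\ref{triv}), and Lemma \ref{key} is proved.

\subsection{From Poisson structures to first integrals}

We need one more fact about matrices. It is known \cite{mesh}, and we include a
short proof.

\begin{lemma} \label{pf}
For even $k$, every subspace of codimension at most $k-2$ in the space of skew
$k\times k$ matrices contains an invertible matrix.
\end{lemma}

\noindent{\it Proof.} The complex subspaces of a given dimension on which the
Pfaffian vanishes form a closed invariant set. If it were nonempty, Borel's
theorem would give a member spanned by the edges of a graph that lacks at most
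$k-2$ edges. But the complete graph on $k$ vertices is a union of $k-1$ disjoint
perfect matchings. One of them survives and gives an invertible matrix. The real
case follows by complexification. $\Box$

\medskip
We can now prove that (a) implies (c) for $N\ge3$. Let $\cJ$ be the pencil in
(a). By Theorem \ref{flat} each point has a neighbourhood with a torsion-free
connection that makes $\cJ$ parallel. By Lemma \ref{ann} this connection is
unique, so the local connections define one connection $\nabla$ on $M$. In
particular, a member of $\cJ$ that is nondegenerate at one point is symplectic.

The flow preserves the symplectic members, and hence all members. Thus
$0={\cal L}_XJ=-(\nabla X)\cdot J$ for all $J\in\cJ$, and Lemma \ref{ann} gives
$\nabla X=0$. Consequently the Hamiltonian $H_J$ of each symplectic member has a
parallel differential.

We claim that at a point $x$ these differentials span the annihilator of $X$. If
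not, they all lie in a subspace $W$ of that annihilator with $\dim W=n-2$. For
$\xi\in W$ we have $J(\xi,dH_J)=\xi(X)=0$, and $dH_J\ne0$. So the restriction of
$J$ to $W$ is degenerate for every symplectic $J\in\cJ$, and by density for every
$J\in\cJ$. These restrictions have codimension at most $n-4$ among the skew forms
on $W$, which contradicts Lemma \ref{pf}.

We can therefore choose $n-1$ of the Hamiltonians, $H_1,\dots,H_{n-1}$, whose
differentials are independent at $x$. Being parallel, they are independent
everywhere.

Parallel transport around a loop at $x$ preserves each $dH_\alpha$. So it has the
form $1+E$, where $E=X\otimes\xi$ for some covector $\xi$. Since $E$ has rank at
most one, $1+E$ sends a bivector $C$ to $C+E\cdot C$. The transport fixes all
values of $\cJ$, so $E=0$ by Lemma \ref{ann}. Hence a covector that takes the
value $1$ on $X(x)$ extends to a parallel one-form $\theta$ on $M$. It satisfies
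$\theta(X)=1$, and it is closed because $\nabla$ has no torsion. This proves (c).

\subsection{Sharpness of the bounds}
\label{sec-prop}

{\it The threshold of Theorem \ref{main}.}
On $T^2\times\R^{n-2}$, with $n=2N$ and coordinates
$\varphi^1,\varphi^2,y^1,\dots,y^{n-2}$, let
\[
X=\partial_{\varphi^1}+\sqrt2\,\partial_{\varphi^2}.
\]
Every first integral is constant on the tori, so at most $n-2$ are independent.
Consider the constant Poisson tensors with $\{y^1,y^j\}=0$ for $j=2,\dots,n-2$.
These are $n-3$ conditions, so the pencil has dimension $(N-1)(2N-1)+2$. It
contains a symplectic member, and is therefore spanned by such members.

For a symplectic member, with symplectic form $\omega$, the Hamiltonian field of
$y^1$ is nonzero and tangent to the tori. It is also $\omega$-orthogonal to them.
So the tori are isotropic, and $\omega(X,\cdot)$ is a constant combination of the
$dy^j$, hence exact. This proves the last assertion of Theorem \ref{main}.

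\medskip\noindent{\it The threshold of Theorem \ref{flat}.}
On $\R^n$ let $C$ run over the constant bivectors with $C^{1j}=0$ for $j\ge4$,
and put
\[
J_C=C+C^{45}x^1\,\partial_2\wedge\partial_3 .
\]
The left side of (\ref{jacobi}) is
$C^{45}\,C(dx^1)\wedge\partial_2\wedge\partial_3=0$. So these tensors form a
pencil, and its values have dimension $\frac12(n-1)(n-2)+2$ everywhere. For every
$a$ it contains $\partial_4\wedge\partial_5+(x^1-a)\,\partial_2\wedge\partial_3$,
whose rank drops at $x^1=a$. Hence it cannot be made constant on any open set.

\medskip\noindent{\it Dimensions four and five.}
For $n=4,5$ and an arbitrary constant bivector $C$, put
\begin{equation}
J_C=C+f_C\,\partial_{n-1}\wedge\partial_n,\qquad
f_C=C^{23}x^1+C^{31}x^2+C^{12}x^3. \label{exotic}
\end{equation}
The left side of (\ref{jacobi}) is $C(df_C)\wedge\partial_{n-1}\wedge\partial_n$.
It vanishes because the first three components of $C(df_C)$ are zero. The values
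of this pencil fill the space of bivectors at every point. It contains
$\partial_1\wedge\partial_2+(x^3-a)\,\partial_{n-1}\wedge\partial_n$ for every
$a$, so again it cannot be made constant. The proof of Theorem \ref{flat} is
complete.

\section{Remarks}

The time form in (c) is a real restriction, and near a closed orbit we can
measure its effect exactly. Suppose that $2N-1$ integrals $y^j$ have independent
differentials along a closed orbit. The return map is then the identity, and on
a tubular neighbourhood $X=\nu(y)\,\partial_\varphi$, where $\varphi$ is an
angle.

If the frequency $\nu$ is constant, then $d\varphi/\nu$ is a time form and the
neighbourhood carries $N(2N-1)$ Hamiltonian structures. This applies to the
isotropic oscillator and to the Winternitz system, whose orbits have a common
period.

{\it If $d\nu\ne0$ on the orbit, the largest number of Hamiltonian structures on
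a small tubular neighbourhood is exactly $(N-1)(2N-1)+1$.} Indeed the derivative
of the flow over one period $T$ is $1+E$, with
$E=T\,\partial_\varphi\otimes d\nu$. Invariant bivectors satisfy $E\cdot J=0$,
and Lemma \ref{ann} gives the upper bound. To attain it, take $y^1=\nu$ and all
constant tensors with $\{y^1,y^j\}=0$ for every $j$. A symplectic one has
$\kappa=\{\varphi,y^1\}\ne0$, and generates $X$ from the Hamiltonian
$\nu^2/(2\kappa)$. This applies to the bound Kepler orbits, where $\nu$ is
proportional to $(-H)^{3/2}$. For $N=3$ the five structures of \cite{gn} are thus
replaced by fifteen for the Calogero--Moser system and by eleven near a Kepler
orbit, and both numbers are optimal.

If $N\ge3$ and $H^1(M,\R)=0$, no nondegeneracy need be assumed in (a). It is
enough that $X$ preserve $(N-1)(2N-1)+3$ compatible Poisson tensors that are
independent at every point. By Theorem \ref{flat} and Lemma \ref{pf} their pencil
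is spanned by symplectic members, and the Hamiltonians exist because closed
one-forms are exact.

Finally, Theorem \ref{flat} separates large pencils from the usual
bi-Hamiltonian approach, in which the integrals are eigenvalues of a recursion
operator. In a constant pencil all such eigenvalues are constant. So for $N\ge3$,
a pair whose recursion operator has an eigenvalue with nonzero differential at
$x$ lies in no pencil with more than $(N-1)(2N-1)+2$ independent values at $x$.
Above that number the integrals come from the Hamiltonians (\ref{ham}) instead.

\section{Appendix}

Here we treat $N=2$. We first give the six structures of the two-particle system
(\ref{cm}) in the original variables. Put
\[
P=p_1+p_2,\qquad
\Delta=\Big[(p_1-p_2)^2+\frac{4g^2}{(q^1-q^2)^2}\Big]^{1/2},\qquad
\sigma=\frac{(q^1-q^2)(p_1-p_2)}{\Delta}.
\]
The only nonzero brackets among $q^1+q^2,P,\sigma,\Delta$ are
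$\{q^1+q^2,P\}=\{\sigma,\Delta\}=2$. The functions
\[
F_1=H=\frac{P^2+\Delta^2}{4},\qquad F_2=\frac{P-\Delta}{2\Delta},
\]
\[
F_3=\Delta\,(q^1+q^2-PF_4),\qquad F_4=\frac{q^1p_1+q^2p_2}{2H}
\]
are smooth on the whole phase space and satisfy
\[
F_4\,dF_1+F_3\,dF_2=\tfrac12\big[(q^1+q^2)\,dP+\sigma\,d\Delta\big].
\]
So they are canonical coordinates, $F_1,F_2,F_3$ are integrals, and $dF_4$ is a
time form. The pencil (\ref{pencil}) is spanned by the six brackets
\[
\{f,k\}_{AB}=\{f,F_A\}\{k,F_B\}-\{f,F_B\}\{k,F_A\},\qquad 1\le A<B\le4 .
\]

We now prove that (a) implies (c) for $N=2$. Let $\cJ$ be the six-dimensional
pencil in (a). Example (\ref{exotic}) shows that we cannot appeal to constant
coordinates. In local coordinates $(y^1,y^2,y^3,\tau)$ with $X=\partial_\tau$,
each member has the form
\[
J=\pi_J+Y_J\wedge\partial_\tau,\qquad
\pi_J^{ij}=\sum_k\varepsilon^{ijk}(\alpha_J)_k,
\]
where the bivector $\pi_J$ and the vector field $Y_J$ live on the local space of
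orbits. The Jacobi identity is equivalent to
\begin{equation}
\alpha_J\cdot{\rm curl}\,\alpha_J=0,\qquad {\cal L}_{Y_J}\pi_J=0. \label{red}
\end{equation}

\medskip\noindent{\it The members with $\pi_J=0$.}
At a given point choose members $J_b$, $b=1,2,3$, with $\pi_{J_b}=0$ and
$Y_{J_b}=\partial_b$ there. Let $T_{abk}=\partial_a(\alpha_{J_b})_k$ at that
point. Polarizing the second equation in (\ref{red}) shows that $T$ is skew in
$a,b$. Polarizing the first against an arbitrary member shows that $T$ is
symmetric in $a,k$. Hence $T=0$.

The surjective linear map $J\mapsto\pi_J(y)$ thus has $y$-derivatives that vanish
on its kernel. So this kernel is a fixed three-dimensional subspace
$K\subset\cJ$. Its members have the form $Y\wedge X$. These fields $Y$, defined
modulo $X$, span the tangent space of each local orbit space. By the polarized
form of (\ref{red}) they preserve every $\pi_J$.

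\medskip\noindent{\it A normal form for $\pi_J$.}
Let $J_c$, with $c\in\R^3$, run linearly over a complement of $K$. Take an
invariant volume form $\Omega$ on $M$, for instance the Liouville form of a
symplectic member. Contracting it with $X\wedge J_c$ gives a one-form
$\sum_ic_i\xi^i$. The forms $\xi^i$ are global, and they descend to a coframe on
each local orbit space.

Multiply $\Omega$ by a positive first integral so that
$\xi^1\wedge\xi^2\wedge\xi^3=\pm\,\iota_X\Omega$. The $\pi_J$ now determine
$\iota_X\Omega$ and the $\xi^i$ up to sign, so the fields $Y$ from $K$ preserve
the $\xi^i$. The first equation in (\ref{red}) says that $\xi\wedge d\xi=0$ for
every constant combination $\xi$ of the $\xi^i$. In three dimensions this means
that
\[
d\xi^i=\eta\wedge\xi^i\qquad(i=1,2,3)
\]
for a single form $\eta=\sum_i\eta_i\xi^i$. Differentiation gives $d\eta=0$. The
fields $Y$ preserve $\eta$, so the $\eta_i$ and the functions $\eta(Y)$ are
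constant. Moreover
\begin{equation}
d\big(\xi^i(Y)\big)=\xi^i(Y)\,\eta-\eta(Y)\,\xi^i. \label{xiY}
\end{equation}

If $\eta\ne0$, choose $Y\ne0$ and $Y'$ from $K$ with $\eta(Y)=0$ and
$\eta(Y')=-1$. Some $f=\xi^k(Y)$ is not identically zero. It satisfies
$df=f\eta$, so it has no zeros. By (\ref{xiY}) the global functions
$y^i=\xi^i(Y')/f$ satisfy $dy^i=\xi^i/f$, and $\sum_i\eta_iy^i=-1/f$. Thus $y$
maps $M$ into an open half-space $D$ on which $\sum_i\eta_iy^i\ne0$. Put
$\rho=\pm(\sum_i\eta_iy^i)^2$.

If $\eta=0$, let $y^i$ be local primitives of the $\xi^i$, and put $D=\R^3$ and
$\rho=\pm1$. In both cases the forms $dy^i$ are global and, with the appropriate
sign of $\rho$, we have $\alpha_{J_c}=\rho\,c$ in the coordinates $y$.

\medskip\noindent{\it The remaining components.}
Splitting a matrix into its symmetric and skew parts, write
\[
Y_{J_c}=s\,c+\rho\,w\times c,
\]
with $s$ a symmetric matrix and $w$ a vector. Replacing $\tau$ by $\tau+\phi(y)$
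leaves $s$ unchanged and adds ${\rm grad}\,\phi$ to $w$. So $s$ and
$\theta'=d\tau-w\cdot dy$ are globally defined, and $\theta'(X)=1$. The second
equation in (\ref{red}) becomes
\begin{equation}
d(c\cdot s\,c)=(v\cdot c)\,(c\cdot dy), \label{ds}
\end{equation}
where the vector $v$ is given by
\begin{equation}
v\cdot c=\rho\,{\rm div}(s\,c/\rho)+\rho\,c\cdot{\rm curl}\,w. \label{curl}
\end{equation}
By (\ref{ds}), $v$ is globally defined and $d(v\cdot c)\wedge(c\cdot dy)=0$ for
all $c$. Hence $dv^i=\kappa\,dy^i$ for a single function $\kappa$. One more
differentiation shows that $\kappa$ is constant.

\medskip\noindent{\it The first integrals.}
We show that the $dy^i$ are exact also when $\eta=0$. This is clear if
$\kappa\ne0$. If $\kappa=0$ and $v\ne0$, then (\ref{ds}) shows that $c\cdot dy$
is exact whenever $v\cdot c\ne0$, and such $c$ span $\R^3$.

If $v=0$, then $s$ is constant, and by (\ref{xiY}) so are the $\xi^i(Y)$. A
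member $J=J_c+Y\wedge X$ then maps $c\cdot dy$ to a constant multiple of $X$. If
$J$ is symplectic, $c\cdot dy$ is therefore a constant multiple of $dH_J$. The
symplectic members span $\cJ$, so their vectors $c$ span $\R^3$.

In every case, then, $y^1,y^2,y^3$ are global first integrals with independent
differentials.

\medskip\noindent{\it The time form.}
Since $M$ is connected, $v$ is an affine function of $y$, and by (\ref{ds}) the
matrix $s$ is a polynomial in $y$. Equation (\ref{curl}) now expresses
${\rm curl}\,w$ as a rational vector function of $y$ that is smooth on $D$. Its
divergence vanishes on the open set $y(M)$, and hence on all of $D$. As $D$ is
convex, this function equals ${\rm curl}\,w_0$ for a smooth $w_0$ on $D$. Then
\[
\theta=\theta'+w_0(y)\cdot dy
\]
is closed and satisfies $\theta(X)=1$. This proves (c) for $N=2$ and completes
the proof of Theorem \ref{main}.

\end{document}
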